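\documentclass[10pt,a4paper,runningheads]{llncs}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{enumerate}

\newcommand{\avv}{\curvearrowright}
\newcommand{\dpush}{\delta_{\mathrm{push}}}
\newcommand{\dflush}{\delta_{\mathrm{flush}}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\lp}{\texttt{(}}
\newcommand{\rp}{\texttt{)}}
\newcommand{\Ltrue}{L_{\mathrm{true}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\code}{code}

\begin{document}

\title{An Optimal Logic Characterization of Floyd Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Floyd languages (FL), or operator precedence languages, are known to be
the languages definable in monadic second-order logic over strings with
a chain relation. We show that every FL is defined by one existential
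set quantifier followed by a universal first-order formula that has two
variables and does not use the order. No hypothesis on the precedence
matrix is needed. For an automaton with $N$ states and $k$ set
variables, we obtain quantifier depth $O(1+(\log N)/k)$ and prove this
optimal. One set variable and two first-order variables also suffice on
infinite strings. The set variable cannot be removed even for
non-counting languages, contrary to a published theorem, and deciding
whether it can be removed is equivalent to first-order separation.
\end{abstract}

\section{Introduction}

Floyd introduced operator precedence as a parsing method: a table of
relations between pairs of letters fixes the syntax tree of every
string~\cite{Floyd63}. The resulting Floyd languages (FL) strictly
contain the visibly pushdown languages~\cite{AM09} and share their
closure properties~\cite{CM12}. Lonati, Mandrioli and
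Pradella~\cite{LMP12} proved a B\"uchi theorem for them: FL are the
languages definable in monadic second-order logic (MSO) with a relation
$\avv$ that links the two positions surrounding a subtree. The theorem
was later extended to infinite strings~\cite{LMPP15}, and it does not
depend on the original hypothesis that the matrix is
acyclic~\cite{CMP23}.

These results do not say how much of MSO is needed. The sentence built
in~\cite{LMP12} has three set variables for each state, uses the order,
alternates first-order quantifiers, and handles four or more positions
at a time. For regular languages, Thomas showed that one existential set
quantifier is enough~\cite{Tho82}, and Potthoff obtained the analogue
for trees~\cite{Pot94}. Crespi Reghizzi and San Pietro proved closely
related results on strictly locally testable words and trees, including,
for words, a trade-off between alphabet size and window
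width~\cite{CS11,CS21}. We borrow from these works the idea of spelling
out a state along a path in a self-synchronizing code.

In this paper we minimize the resources simultaneously. Every FL is
defined by a sentence $\exists X.\varphi$, where $\varphi$ is universal,
has two first-order variables, and does not mention the order. For a
deterministic automaton the witness $X$ is unique. With $k$ set
variables and $N$ states, the quantifier depth is $O(1+(\log N)/k)$, and
we give a matching lower bound for all $k$ and $N$.

The results on trees do not transfer directly, because the syntax tree
of a FL string is not part of the input. A position can be related by
$\avv$ to arbitrarily many others, and the usual way of selecting the
outermost one takes a third variable. With a cyclic matrix, even the
side on which a node is attached depends on letters that are arbitrarily
far apart. The single set must therefore describe the tree as well as
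the run, while a universal formula checks both.

We then ask when the set quantifier can be dropped. According
to~\cite{MPC23}, every non-counting FL is first-order definable. We show
that this statement is false. The counterexample is the evaluation of
Boolean formulae, a familiar example in the theory of tree languages,
where aperiodicity is known to be insufficient~\cite{Heu91,Pot95}. We do
not settle whether first-order definability of FL is decidable. The
corresponding question for trees has been open since
1984~\cite{Tho84,Blu24,BDMMP26}. We prove that, for FL, the problem is
equivalent to the apparently more general problem of first-order
separation.

Section~\ref{sec:prel} recalls FL and their automata.
Section~\ref{sec:logic} states and proves the characterization.
Section~\ref{sec:opt} contains the lower bounds and the results on
first-order definability, and Section~\ref{sec:concl} concludes.

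\section{Preliminaries}\label{sec:prel}

Let $\Sigma$ be a finite alphabet and $\#\notin\Sigma$. Languages
consist of nonempty strings. A string $s=a_1\dots a_n$ has positions
$0,\dots,n+1$, where $0$ and $n+1$ carry $\#$. Logarithms are to
base~$2$.

\begin{definition}
An \emph{operator precedence matrix} is a partial function $M$ from
$(\Sigma\cup\{\#\})^2$ to $\{\lessdot,\doteq,\gtrdot\}$. We write
$a\circ b$ for $M_{a,b}=\circ$. The symbol $\#$ occurs only in relations
$\#\lessdot a$ and $a\gtrdot\#$ with $a\in\Sigma$. The pair $(\Sigma,M)$
is an \emph{OP alphabet}.
\end{definition}

The matrix may be incomplete, and $\doteq$ may have cycles. For
positions $x$ and $y$, the notation $x\circ y$ refers to their letters.

\begin{definition}
A \emph{chain} is a string $b_0s_0b_1s_1\dots b_\ell s_\ell b_{\ell+1}$,
with $\ell\ge1$, such that
$b_0\lessdot b_1\doteq\dots\doteq b_\ell\gtrdot b_{\ell+1}$ and each
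$s_i$ is empty or makes $b_is_ib_{i+1}$ a chain. Its \emph{body} is
obtained by removing $b_0$ and $b_{\ell+1}$. We write $x\avv y$ if the
factor of $\#s\#$ from $x$ to $y$ is a chain. The string $s$ is
\emph{compatible} if $0\avv n+1$. An \emph{arc} is a pair $(x,y)$ with
$y=x+1$ or $x\avv y$.
\end{definition}

The \emph{parser} has a stack of positions, initially containing $0$,
and a lookahead, initially $1$. Let $x$ be the top and $y$ the
lookahead. If $x\lessdot y$ or $x\doteq y$, the parser pushes $y$ and
advances. If $x\gtrdot y$, it \emph{flushes}: it removes the longest top
segment $c_1\doteq\dots\doteq c_\ell=x$. By induction on chains, the
pair (top, lookahead) after a flush delimits a chain. Conversely, if
$x\avv y$, the parser proceeds from $(x,x+1)$ to $(x,y)$. This is the
locality principle of~\cite{LMP12}. Thus, on a compatible string, the
pairs met by the parser are exactly the arcs, and each is met once. In
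particular, arcs do not cross.

The positions $c_1<\dots<c_\ell$ removed by one flush form a
\emph{block}. The pair $(x,y)$ met just after that flush is its
\emph{context}. Blocks partition $\{1,\dots,n\}$, and each pair
$x\avv y$ is the context of exactly one block. Let $l(c_i)$ and $r(c_i)$
be the left and right neighbours of $c_i$ in the sequence
$x,c_1,\dots,c_\ell,y$, and put $r(0)=n+1$. From the rules of the
parser,
\begin{equation}\label{eq:lr}
\begin{aligned}
x=l(y)&\iff (x,y)\text{ is an arc and }(x\lessdot y\ \lor\ x\doteq y),\\
y=r(x)&\iff (x,y)\text{ is an arc and }
 (x\gtrdot y\ \lor\ x\doteq y\ \lor\ (x,y)=(0,n+1)).
\end{aligned}
\end{equation}
Every arc is of at least one of these two forms. It is of both exactly
when it joins consecutive positions of a block.

A Floyd automaton~\cite{LMP11,LMP12} executes the parser and keeps a
state with each stack entry. We describe a computation by recording the
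top state at every arc.

\begin{definition}\label{def:fa}
A \emph{Floyd automaton} (FA) is a tuple
$\mathcal A=\langle\Sigma,M,Q,I,F,\delta\rangle$, with $Q$ finite,
$I,F\subseteq Q$, and transition functions $\dpush:Q\times\Sigma\to2^Q$
and $\dflush:Q\times Q\to2^Q$. A \emph{run} on a compatible string is a
map $\sigma$ from arcs to $Q$ such that $\sigma(0,1)\in I$ and
\begin{align*}
\sigma(c,c+1)&\in\dpush(\sigma(l(c),c),a_c)
 &&\text{for } 1\le c\le n,\\
\sigma(x,y)&\in\dflush(\sigma(c_\ell,y),\sigma(x,c_1))
 &&\text{for each block $c_1,\dots,c_\ell$ with context $(x,y)$.}
\end{align*}
The run is \emph{accepting} if $\sigma(0,n+1)\in F$. The strings with an
accepting run form $L(\mathcal A)$, and such languages are the FL over
$(\Sigma,M)$.
\end{definition}

A FA is \emph{deterministic} if $I$ and all values of $\delta$ have at
most one element. It then has at most one run on each string.

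\begin{example}\label{ex:bool}
\emph{Boolean formulae} are generated by
$t::=\zero\mid\one\mid\lp t\sqcap t\rp\mid\lp t\sqcup t\rp$, where
$\sqcap$ and $\sqcup$ denote conjunction and disjunction. For
$\circ\in\{\sqcap,\sqcup\}$, let $\lp\doteq\circ\doteq\rp$. Let each of
$\lp,\circ,\#$ be in relation $\lessdot$ with each of $\lp,\zero,\one$,
and each of $\rp,\zero,\one$ in relation $\gtrdot$ with each of
$\rp,\circ,\#$. The true formulae form a FL $\Ltrue$ over this acyclic
matrix. In $\lp\zero\sqcup\one\rp$ the blocks are $\{2\}$, $\{4\}$ and
$\{1,3,5\}$, with contexts $(1,3)$, $(3,5)$ and $(0,6)$.
\end{example}

\section{A two-variable characterization of FL}\label{sec:logic}

\subsection{The logic and its universal two-variable fragment}

The logic MSO$_{\Sigma,M}$ has the atoms $a(x)$, $x\in X$, $x\le y$,
$x=y+1$ and $x\avv y$, the Boolean connectives, and quantifiers over
positions and sets of positions. We write $\#(x)$ for
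$\bigwedge_{a\in\Sigma}\neg a(x)$. For a sentence $\varphi$, let
$L(\varphi)$ be the set of compatible strings $s$ with
$\#s\#\models\varphi$. Our starting point is the following result.

\begin{theorem}[\cite{LMP12,LMPP15}; see \cite{CMP23} for cyclic matrices]
\label{th:known}
A language over $(\Sigma,M)$ is a FL if and only if it is $L(\varphi)$
for some MSO$_{\Sigma,M}$ sentence $\varphi$. Both translations are
effective.
\end{theorem}

A formula without set quantifiers is \emph{first-order} (FO). It is
\emph{existential} if it is built from atoms and negated atoms with
$\land$, $\lor$ and $\exists$, and \emph{universal} if it is built in
the same way with $\forall$. It is a \emph{two-variable} formula if its
only position variables are $x$ and $y$, which may be requantified. Its
\emph{depth} is the maximal nesting of quantifiers. Constants hidden in
$O(\cdot)$ depend only on $|\Sigma|$.

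\begin{theorem}\label{th:main}
Let $\mathcal A$ be a FA with $N$ states over an arbitrary OP alphabet,
and let $k\ge1$. One can construct a universal two-variable FO formula
$\varphi$, without $\le$ and of depth $O(1+(\log N)/k)$, such that
\[
L(\mathcal A)=L(\exists X_1\dots\exists X_k.\varphi).
\]
If $\mathcal A$ is deterministic, each string of $L(\mathcal A)$ has
exactly one witness $(X_1,\dots,X_k)$.

In particular, a language is a FL if and only if it is defined by a
sentence $\exists X.\varphi$ with $\varphi$ a universal two-variable FO
formula without $\le$.
\end{theorem}

The ``if'' part follows from Theorem~\ref{th:known}. The construction
occupies the next two subsections. We identify $(X_1,\dots,X_k)$ with a
\emph{colouring} of the positions by $\Gamma=\{0,\dots,2^k-1\}$.

\subsection{From coloured strings to trees}\label{sec:tree}

Fix a class of coloured compatible strings. A property of positions is a
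\emph{$d$-test} on this class if both it and its negation are defined
there by existential two-variable formulae, without $\le$, of depth at
most $d$. A \emph{test} is an $O(1)$-test. A \emph{move} is a partial
function $f$ on positions whose domain is a test and whose graph
$y=f(x)$ is defined by such an existential formula of depth $O(1)$.

\begin{lemma}\label{lem:test}
Fix finitely many moves and tests, and let $j\ge1$. Suppose that a
property $T(x)$ is determined by which sequences of at most $j$ moves
are defined from $x$, and by the outcomes of the tests at their
endpoints. Then $T$ is an $O(j)$-test. Consequently, ``all positions
satisfy $T$'' is expressed on the class by a universal two-variable
sentence, without $\le$, of depth $O(j)$.
\end{lemma}

\begin{proof}
Boolean combinations of $d$-tests are $d$-tests. Let $U$ be a $d$-test
and $f$ a move. The property ``$f(x)$ is defined and satisfies $U$'' and
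its negation are
\[
\exists y\,(y=f(x)\land U(y))
\qquad\text{and}\qquad
x\notin\operatorname{dom}f\ \lor\ \exists y\,(y=f(x)\land\neg U(y)).
\]
So this property is a $(d+O(1))$-test, and the first claim follows by
iteration. For the second, negate the existential definition of $\neg T$
and quantify universally.
\qed
\end{proof}

Letters and colours are tests. So is being the first or the last
position, because these are defined by $\#(x)\land\exists y\,(y=x+1)$
and $\#(x)\land\exists y\,(x=y+1)$. Hence $x\mapsto x\pm1$ are moves,
and by \eqref{eq:lr} so are $l$ and $r$. A position $c$ begins its block
iff $l(c)\lessdot c$, and ends it iff $c\gtrdot r(c)$. We can therefore
walk along a block in both directions.

\medskip
\noindent\emph{Tags.}
The \emph{tag} of a block is the pair of letters of its context. Blocks
can be arbitrarily long, so we store the tag in the colouring. Write
tags with $g=O(1)$ bits and put $P=2g+5$. A \emph{frame} for the tag
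$\theta=\theta_1\dots\theta_g$ is a word of length $P$ of the form
\[
1\,1\,0\,{*}\,0\;\theta_1\,0\;\theta_2\,0\;\dots\;\theta_g\,0,
\]
where $*$ is any colour. In a concatenation of frames, $11$ occurs only
at the beginning of a frame.

The \emph{interior} of a block is $c_2,\dots,c_{\ell-1}$. The block is
\emph{long} if its interior has at least $P$ positions, and \emph{short}
otherwise. It is \emph{framed with $\theta$} if the colours of its
interior form a prefix of a concatenation of frames for $\theta$. A
position is \emph{free} if it is $0$, an end of a block, a position of a
short block, or an interior position of a long block at the place of a
$*$. Freeness depends only on the uncoloured string.

\begin{lemma}\label{lem:tag}
There is a universal two-variable sentence $\varphi_{tag}$, without
$\le$ and of depth $O(1)$, which holds iff $n+1$ has colour $0$ and
every long block is framed with its own tag. On the strings that satisfy
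it, freeness and ``the block of $x$ has tag $\theta$'' are tests.
\end{lemma}

\begin{proof}
First require that $n+1$ has colour $0$, and that:
\begin{enumerate}[(a)]
\item the interior of every long block begins with a frame;
\item if $P$ consecutive interior positions carry a frame for $\theta$,
the next $P$ interior positions of the block, as far as they exist,
carry a prefix of a frame for $\theta$.
\end{enumerate}
These conditions are covered by Lemma~\ref{lem:test}. As $11$ locates
the frames, (a) and (b) hold exactly when every long block is framed
with some $\theta$. On such strings, each position of a long block sees
a complete frame within $2P$ steps along the block, and so determines
$\theta$ and its own offset. Now require at $c_1$ that the first letter
of $\theta$ is that of $l(c_1)$, and at $c_\ell$ that the second is that
of $r(c_\ell)$. This makes $\theta$ the true tag. In a short block, the
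tag is found by walking to both ends.
\qed
\end{proof}

Thus $\varphi_{tag}$ fixes the colours of the non-free positions and
leaves the free ones unconstrained. From now on, tests and moves refer
to the strings that satisfy $\varphi_{tag}$.

\medskip
\noindent\emph{The tree.}
We arrange the positions $0,\dots,n$ into a tree with root $0$. Consider
a block $c_1,\dots,c_\ell$ with context $(x,y)$.
\begin{itemize}
\item If $x=l(y)$, its \emph{head} is $c_\ell$. The parent of $c_\ell$
is $y$, and the parent of $c_i$ is $c_{i+1}$ for $i<\ell$. We call
$c_\ell$ the \emph{left child} of $y$.
\item Otherwise $y=r(x)$, and its head is $c_1$. The parent of $c_1$ is
$x$, and the parent of $c_i$ is $c_{i-1}$ for $i>1$. We call $c_1$ the
\emph{right child} of $x$.
\end{itemize}
The parent of a head is $0$ or lies in a block with a strictly larger
context, so this is a tree. A node has at most one left child, one right
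child, and one \emph{inner child} in its own block. In
Example~\ref{ex:bool}, the nodes $0,1,3,5$ form a downward path, and $2$
and $4$ are the left children of $3$ and $5$.

\begin{lemma}\label{lem:tree}
The parent and the three kinds of children are moves. Every downward
path of $P$ nodes contains a free node.
\end{lemma}

\begin{proof}
By \eqref{eq:lr}, the tag of a block determines which of the two cases
applies. So the parent and the inner child are given by $l$ or $r$, as
selected by a test. A node $u$ is the left child of $z$ iff $r(u)=z$ and
$u$ is a head in the first case. It is the right child of $z$ iff
$l(u)=z$ and $u$ is a head in the second case. The domains are tests:
$z$ has a left child iff $z\ne0$ and $z-1\gtrdot z$, and it has a right
child iff $z\lessdot z+1$ and not $z\doteq r(z)$.

A downward path enters a block only at its head, which is free. Hence a
path without free nodes stays in the interior of one long block, where
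any $P$ consecutive positions include a $*$.
\qed
\end{proof}

\subsection{From Floyd automata to two-variable sentences}\label{sec:run}

We first express runs by conditions on the nodes and edges of the tree.
A \emph{label} is an element of $\Lambda=Q^2\times Q^2\times Q^2\times Q$.
We write the label of a node $c$ as
$(\alpha(c),\beta(c),\kappa(c),\rho(c))$, and use subscripts for the
components of a pair. A labelling is \emph{valid} if:
\begin{enumerate}[(V1)]
\item $\alpha_1(c)=\alpha_2(c)$ whenever $l(c)=c-1$, and
$\beta_1(c)=\beta_2(c)$ whenever $r(c)=c+1$;
\item $\beta_1(c)\in\dpush(\alpha_2(c),a_c)$ for $c\ge1$;
\item $\beta(c)=\alpha(c')$, $\kappa(c)=\kappa(c')$ and
$\rho(c)=\rho(c')$ for consecutive positions $c<c'$ of a block;
\item $\alpha(c_1)=(\kappa_1(c_1),\rho(c_1))$ and
$\kappa_2(c_\ell)\in\dflush(\beta_2(c_\ell),\rho(c_\ell))$ for each
block;
\item for a block with context $(x,y)$, $\kappa(c_\ell)=\alpha(y)$ if
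$x=l(y)$, and $\kappa(c_1)=\beta(x)$ otherwise;
\item $\beta(0)\in I\times F$, and the other components at $0$ have a
fixed dummy value.
\end{enumerate}
Each of these equalities and memberships involves one node, or one node
and its parent. Tests determine which of them apply at a given node or
edge.

\begin{lemma}\label{lem:label}
The valid labellings of a compatible string are in bijection with the
accepting runs on it.
\end{lemma}

\begin{proof}
Given an accepting run $\sigma$, put
$\tau(x,y)=(\sigma(x,x+1),\sigma(x,y))$ for each arc. For a position $c$
in a block $c_1,\dots,c_\ell$ with context $(x,y)$, set
\[
\alpha(c)=\tau(l(c),c),\quad \beta(c)=\tau(c,r(c)),\quad
\kappa(c)=\tau(x,y),\quad \rho(c)=\sigma(x,c_1).
\]
Set also $\beta(0)=\tau(0,n+1)$. Then (V1)--(V6) are immediate.

Conversely, take a valid labelling. Define $\tau(x,y)$ as $\alpha(y)$ if
$x=l(y)$, and as $\beta(x)$ if $y=r(x)$. By (V3), the definitions agree
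when both apply. Let $\sigma=\tau_2$. By (V3)--(V5), throughout a block
with context $(x,y)$ we have $\kappa=\tau(x,y)$ and $\rho=\sigma(x,c_1)$,
and moreover $\tau_1(x,y)=\tau_1(x,c_1)$. Induction on $y-x$, with (V1)
as the base, gives $\tau_1(x,y)=\sigma(x,x+1)$ for every arc. Now (V2),
(V4) and (V6) say that $\sigma$ is an accepting run. The two
constructions are mutually inverse.
\qed
\end{proof}

\noindent\emph{Codes.}
A colour is too small to hold a label. We record labels only at sparse
nodes, and spread each of them over the free nodes below. Let
$h=\max\{1,\lceil(\log|\Lambda|)/k\rceil\}$ and $D=2h+3$. A \emph{code
word} is a word of length $D$ of the form
\[
0\,d_1\;0\,d_2\;\dots\;0\,d_h\;0\,1\,1,\qquad d_1,\dots,d_h\in\Gamma.
\]
In a concatenation of code words, $11$ occurs only at the end of a code
word. Fix an injection $\code$ from $\Lambda$ to the code words, and fix
one code word $w_*$.

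Let $u$ be a descendant of $v$, possibly $v$ itself. Write $\nu(v,u)$
for the number of free nodes on the path from $v$ to $u$, excluding $u$.
We use the following terms.
\begin{itemize}
\item The \emph{region} of $v$ consists of the $u$ with $\nu(v,u)<D$. By
Lemma~\ref{lem:tree}, its height is less than $PD$. An \emph{exit} of
$v$ is a child of a node of the region that is not itself in the region.
\item The node $v$ is \emph{tall} if its region contains a free $u$ with
$\nu(v,u)=D-1$. A node that is not tall has no exits.
\item The node $v$ \emph{spells} a code word $w$ if every free $u$ in
its region has as its colour the $(\nu(v,u)+1)$-th letter of $w$. A tall
node spells at most one code word. If that word is $\code(\lambda)$,
then $\lambda$ is the \emph{reading} of $v$.
\item The \emph{zone} of $v$ consists of its region, its tall exits, and
the regions of its other exits.
\end{itemize}

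The \emph{cuts} are the root, its exits, their exits, and so on.
Equivalently, a node $u\ne0$ is a cut iff its parent is free and
$\nu(0,u)$ is a positive multiple of $D$. The regions of the cuts
partition the tree. A colouring \emph{encodes} a labelling if it
satisfies $\varphi_{tag}$, every tall cut has its label as its reading,
and every other cut spells $w_*$. Each labelling is encoded by exactly
one colouring.

To recognize cuts locally, call a node \emph{marked} if it is the root,
or if its parent is free and its two nearest free proper ancestors exist
and have colour $1$. Let $\varphi_{run}$ say that every marked node $v$
satisfies:
\begin{enumerate}[(E1)]
\item if $v$ is tall, it has a reading; otherwise it spells $w_*$;
\item there is a labelling of the zone of $v$ that satisfies all
validity conditions involving only nodes of the zone, and in which each
tall node among $v$ and its exits has a reading and is labelled by it.
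\end{enumerate}
Whether $v$ is marked and satisfies (E1) and (E2) is determined by tests
at its first $2P$ ancestors and at its descendants down to distance
$2PD$. By Lemmata~\ref{lem:test} and~\ref{lem:tree}, we can take
$\varphi_{run}$ to be a universal two-variable sentence, without $\le$,
of depth $O(D)$.

\begin{lemma}\label{lem:code}
A colouring satisfies $\varphi_{tag}\land\varphi_{run}$ iff it encodes a
valid labelling.
\end{lemma}

\begin{proof}
Assume $\varphi_{tag}$, and suppose that all cuts strictly above a node
$u$ satisfy (E1). Read from the root, the colours of the free proper
ancestors of $u$ form a prefix of length $\nu(0,u)$ of a concatenation
of code words. This prefix ends in $11$ iff its length is a positive
multiple of $D$. Hence $u$ is marked iff it is a cut.

If the colouring encodes a valid labelling, all cuts satisfy (E1), so
the marked nodes are the cuts. The restrictions of the labelling to
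their zones witness (E2).

Conversely, suppose that $\varphi_{run}$ holds. By the first paragraph
and induction from the root, the marked nodes are the cuts. Choose a
labelling as in (E2) for the root and for every tall cut. The zones of
these nodes cover all nodes and all edges of the tree. Two of them can
meet only in a tall cut, which both label by its reading. So the chosen
labellings combine into a valid labelling, and by (E1) the colouring
encodes it.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Take $\varphi=\varphi_{tag}\land\varphi_{run}$. Since $|\Lambda|=N^7$,
its depth is $O(1+(\log N)/k)$. By Lemmata~\ref{lem:label}
and~\ref{lem:code}, the colourings that satisfy it are the encodings of
the accepting runs. So there is one iff the string is accepted, and
there is at most one if $\mathcal A$ is deterministic.
\qed
\end{proof}

\begin{remark}
The sentence can also reject the incompatible strings. It suffices to
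add the universal conjunct saying that if $x$ is first and $y$ is last,
then $x\avv y$. The automata of~\cite{LMPP15}, which have separate push
and shift functions, are handled by choosing the function in (V2)
according to whether $c$ begins its block.
\end{remark}

\subsection{Infinite strings}

An $\omega$-string has only the initial $\#$. It is compatible if the
parser never meets an undefined entry. Runs are defined as before, with
one flush condition for each flush. A run is \emph{B\"uchi accepting} if
infinitely many arcs carry a final state. These are the automata
of~\cite{PPLM13}, whose MSO characterization is given in~\cite{LMPP15}.

\begin{theorem}\label{th:omega}
For every FA with $N$ states and every $k\ge1$, the set of compatible
$\omega$-strings with a B\"uchi accepting run is defined by a sentence
$\exists X_1\dots\exists X_k.\varphi$, where $\varphi$ is a two-variable
FO formula of depth $O(1+(\log N)/k)$.
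\end{theorem}

\begin{proof}
Tests and moves may now use arbitrary two-variable formulae, including
$\le$. We describe the changes to the construction.

\smallskip
\noindent\emph{The tree.}
A position is \emph{pending} if it is never flushed. The pending
positions other than $0$ split into maximal sequences linked by
$\doteq$-arcs. We call these \emph{open} blocks; the last one may be
infinite. The blocks removed by flushes are \emph{closed}. If there is a
last pending position $z$, there are infinitely many closed blocks
$B_1,B_2,\dots$ with context of the form $(z,y)$. We call them
\emph{outer}. The block $B_1$ begins at $z+1$, and $B_{i+1}$ begins at
the right end of the context of $B_i$.

For pending $z$, let $r(z)$ be the next pending position, or $z+1$ if
there is none. In both cases $l(r(z))=z$. The \emph{spine}
$0,r(0),r(r(0)),\dots$ consists of the pending positions and the
positions of the outer blocks. Make it a downward path, and attach all
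other blocks as in Section~\ref{sec:tree}. Every position off the spine
lies under an arc joining consecutive spine nodes. So we obtain a tree
in which finite subtrees hang from the spine. Downward paths still enter
each block at one of its ends.

\smallskip
\noindent\emph{Tags.}
A tag is now a triple $(a,b,e)$. Here $a$ is the letter of $l(c_1)$, and
$b$ is the right letter of the context, or $\bot$ for an open block. The
bit $e$ is $1$ iff the block is outer, that is, iff $l(c_1)$ is the last
pending position. As before, tags are computed in short blocks and are
claimed by frames in long ones.

The component $a$ is obtained or checked at $c_1$. In a finite block,
$b$ is obtained or checked at $c_\ell$, by looking for an arc
$(c_\ell,y)$ with $c_\ell\gtrdot y$. Call a position \emph{apparently
pending} if it is $0$ or its block claims or computes $b=\bot$. The bit
$e$ is obtained or checked at $c_1$, by asking whether $l(c_1)$ is the
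last apparently pending position. Finally, require that infinitely many
positions are apparently pending or begin a block with $e=1$. This has
the form $\forall x\exists y\,(x<y\land T(y))$ with $T$ a test.

The true tags meet these requirements. Conversely, the only possible
error in $b$ is an infinite block that claims $b\ne\bot$. If it begins
at $c_1$, then $l(c_1)$ is the last apparently pending position, and all
blocks with $e=1$ begin no later than $c_1$. This violates the last
requirement. Hence all $b$, and therefore all $e$, are correct. It
follows that pendingness, the spine, and the parent and children in the
new tree are given by tests and moves.

\smallskip
\noindent\emph{Runs.}
Keep (V1) and (V2), and impose (V3)--(V5) on closed blocks only. Add
$\beta(z)=\alpha(r(z))$ for pending $z$. In (V6) require only
$\beta_1(0)\in I$, and give dummy values to all unused components. These
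are again conditions on nodes and edges: for an outer block, (V5)
concerns the spine edge that leaves $c_\ell$. The proof of
Lemma~\ref{lem:label} now matches valid labellings with runs, the added
condition ensuring that $\tau$ is well defined. Lemma~\ref{lem:code} and
its proof apply unchanged.

Call a node $c\ge1$ \emph{final} if $\alpha_2(c)$ or $\beta_2(c)$ is in
$F$. Each arc is $(l(c),c)$ or $(c,r(c))$ for one or two nodes $c$. So a
run is B\"uchi accepting iff it has infinitely many final nodes. Call a
tall marked node \emph{good} if (E2) has a witness containing a final
node; this is an $O(D)$-test. The zones of the tall cuts are finite,
they cover the tree, and each node is in at most two of them. Moreover,
their witnesses can be chosen independently. Thus a colouring that
encodes some run encodes a B\"uchi accepting one iff there are
infinitely many good nodes. We add the conjunct
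$\forall x\exists y\,(x<y\land y\text{ is good})$.
\qed
\end{proof}

\section{Optimality of the characterization}\label{sec:opt}

We return to finite strings.

\subsection{First-order variables and depth}

Consider $\Sigma=\{a,b\}$ with all relations between letters equal to
$\gtrdot$. With one first-order variable, and any number of set
variables, truth is invariant under permuting the letters of the string.
So $\{ab\}$ needs two variables. Nor can ``universal'' be replaced by
``existential'' in Theorem~\ref{th:main}. An existential FO formula that
holds in a long coloured $a^n$ has boundedly many witnesses, and it
still holds after another position is changed to $b$. So $a^+$ would not
be definable.

The depth is also optimal, even if the order and quantifier alternation
are allowed. The proof uses the usual description of two-variable types
on words, as in~\cite{EVW02}.

\begin{theorem}\label{th:lower}
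Let $\Sigma=\{a\}$, with $\#\lessdot a$, $a\gtrdot a$ and $a\gtrdot\#$.
The language $(a^N)^+$ has a deterministic FA with $N$ states. If it is
defined by $\exists X_1\dots\exists X_k.\varphi$, where $\varphi$ is a
two-variable FO formula of depth $d$, then $k(2d+1)\ge\log N$.
\end{theorem}

\begin{proof}
The automaton has states $\mathbb Z/N$, with $I=F=\{0\}$,
$\dpush(q,a)=\{q+1\}$ and $\dflush(p,q)=\{p\}$.

Here $x\avv y$ holds iff $x=0$ and $y\ge2$, so $\avv$ can be eliminated
without quantifiers. In a coloured string, let $\tp_0(i)$ be the letter
and the colour of $i$. Let $\tp_{j+1}(i)$ consist of $\tp_j(i)$, of
$\tp_j(i-1)$ and $\tp_j(i+1)$ when they exist, and of the two sets
\[
\{\tp_j(p)\mid p<i-1\},\qquad \{\tp_j(p)\mid p>i+1\}.
\]
By induction, $\tp_j(i)$ determines the truth at $i$ of every
two-variable formula of depth at most $j$ with at most one free position
variable.

Take a very long coloured string that satisfies $\varphi$. For $j<d$,
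the displayed sets are monotone in $i$ and have sizes bounded in terms
of $k$ and $d$. So they are all constant on an interval $J$, which can
be made as long as we wish. Away from the ends of $J$, the type
$\tp_j(i)$ for $j\le d$ is determined by the colours of $i-j,\dots,i+j$.
Choose $i<i'$ in $J$, at distance at least $d+3$ from its ends, whose
windows of radius $d$ have the same colours and such that
$i'-i\le2^{k(2d+1)}$. For every $j<d$:
\begin{itemize}
\item $\tp_j(i)=\tp_j(i')$ and $\tp_j(i+1)=\tp_j(i'+1)$;
\item since the sets are constant on $J$, every $j$-type occurring in
$[i,i'+1]$ also occurs before $i$ and after $i'+1$.
\end{itemize}
Delete the positions $i+1,\dots,i'$. By induction on $j\le d$, every
remaining position keeps its $j$-type: the first fact preserves the
types of its neighbours, and the second preserves its two sets. So the
shorter string satisfies $\varphi$. Hence $N$ divides $i'-i$, and
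$N\le2^{k(2d+1)}$.
\qed
\end{proof}

\subsection{The set variable}

The language $(aa)^+$ already needs a set variable. We show that one is
needed even in the absence of counting. For a FL $L$, let $L_p$ be
obtained by enclosing the body of every chain of every string of $L$ in
new brackets $\llparenthesis\ \rrparenthesis$.
Following~\cite{CGM78,MPC23}, $L$ is \emph{non-counting} if there is
$n_0$ with the following property. For all strings $x,u,w,v,y$ such that
$w$ and $uwv$ are balanced in the new brackets, membership of
$xu^nwv^ny$ in $L_p$ is the same for all $n\ge n_0$.

\begin{theorem}\label{th:nc}
The language $\Ltrue$ of Example~\ref{ex:bool} is non-counting, but no
FO sentence over its OP alphabet defines it.
\end{theorem}

This refutes the implication from non-counting to FO-definable stated
in~\cite{MPC23}. It does not affect the converse implication, or the
equivalence of FO with star-free expressions proved there.

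We use Ehrenfeucht--Fra\"\i ss\'e games on strings with their letters,
$\le$ and $\avv$. The successor is FO-definable and can be omitted. Fix
a number $m$ of rounds. Write $t\preceq_j t'$ if Duplicator wins the
$m$-round game on $t$ and $t'$ when Spoiler's moves come in $j$
consecutive, possibly empty, phases: odd phases are played in $t$ and
even phases in $t'$. Thus $\preceq_0$ always holds,
$t\preceq_{j+1}t'$ implies both $t\preceq_jt'$ and $t'\preceq_jt$, and
$\preceq_{m+1}$ is equivalence for sentences of depth $m$.

For an operator $\circ$ with neutral constant $e$, the
\emph{$\circ$-comb} with operands $t_1,\dots,t_p$ is
\[
\lp t_1\circ\lp t_2\circ\dots\lp t_p\circ e\rp\dots\rp\rp .
\]
About the operands we use only that $\avv$ never links a position inside
an operand to one outside it.

\begin{lemma}\label{lem:comb}
Let $t'\preceq_j t$ and $\mu=2^m$. Let $A$ be the $\circ$-comb of $\mu$
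copies of $t$. Let $B$ be the $\circ$-comb of $\mu$ copies of $t$, then
$t'$, then $\mu$ more copies of $t$. Then $A\preceq_{j+1}B$.
\end{lemma}

\begin{proof}
A \emph{cell} consists of an operand, the operator after it, and the two
parentheses of that operator. Positions in different cells are not
related by $\avv$. Their order depends only on the order of the cells
and on whether they are the closing parentheses of their cells.
Duplicator answers the final $e$ by the final $e$. She matches cells so
that, after $i$ rounds, corresponding intervals of unvisited cells have
equal lengths or both have length at least $2^{m-i}-1$. This is the
standard invariant for linear orders, and it can be maintained whichever
side Spoiler chooses.

During the first phase she maintains it in a particular way. She keeps
an interval $H$ of unvisited cells of $A$, initially all of them. When
Spoiler enters $H$, she replaces $H$ by the longer of the two remaining
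parts. She matches cell $p$ of $A$ with cell $p$ of $B$ if it is to the
left of $H$, and with cell $p+\mu+1$ if it is to the right. The
invariant holds, and the cell $\mu+1$ of $B$, which contains $t'$, is
not used.

Inside matched cells she copies Spoiler's move, except in the pair of
operands $t'$ and $t$. Moves in that pair occur only in phases
$2,\dots,j+1$, and phase $2$ is played in $B$. So there she can follow
her strategy for $t'\preceq_jt$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:nc}]
Take $n_0=6$, and let $x,u,w,v,y$ be as in the definition. Suppose first
that $u$, and hence $v$, is balanced. If both are empty, there is
nothing to prove. Otherwise $u^n$ or $v^n$ contributes at least $n$
sibling nodes. Nodes in the syntax tree of a formula have at most five
children, so $xu^nwv^ny\notin L_p$ for all $n\ge6$.

If $u$ is not balanced, write $u=u_0u_1$, where $u_1$ starts at the
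first unmatched opening bracket of $u$. Write $v=v_1v_0$, where $v_1$
ends at the last unmatched closing bracket of $v$. Then $t=u_1wv_1$ is a
tree, and
\[
xu^nwv^ny=E[C^{n-1}[t]],\qquad
C=u_1u_0\,\Box\,v_0v_1,\qquad E=xu_0\,\Box\,v_0y.
\]
For $n\ge2$, this is a bracketed formula iff $t$ is one and $C$ and $E$
are bracketed formulae with a hole in place of a subformula. This
condition does not depend on $n$. When it holds, $C$ acts on truth
values as a monotone map of $\{0,1\}$. Such a map is constant or the
identity, so the value does not depend on $n$ either. Hence $\Ltrue$ is
non-counting.

Now fix $m$. We construct, for every $j$, formulae $t'\preceq_jt$ with
different values. For $j=0$ take the two constants. Given such a pair,
choose the operator for which the value of $t'$ is absorbing, and apply
Lemma~\ref{lem:comb}. Then $A$ has the value of $t$, $B$ has the value
of $t'$, and $A\preceq_{j+1}B$. For $j=m+1$ we obtain a true and a false
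formula that are equivalent at depth $m$. They remain so when the
delimiters are added. As $m$ is arbitrary, $\Ltrue$ is not FO-definable.
\qed
\end{proof}

\subsection{From first-order separation to definability}

By Theorem~\ref{th:main}, the least number of set quantifiers needed for
a given FL is $0$ or $1$. Deciding which is a special case of
\emph{FO separation}: given FL $K_0$ and $K_1$ over the same OP
alphabet, is there a FO sentence true on $K_1$ and false on $K_0$? We
use the single set variable to prove the converse reduction.

\begin{theorem}\label{th:sep}
Given disjoint FL $K_0$ and $K_1$ over $(\Sigma,M)$, one can construct a
FL $L$, over another OP alphabet, that is FO-definable iff $K_0$ and
$K_1$ are FO-separable. Hence FO definability of FL is decidable iff FO
separation of FL is decidable.
\end{theorem}

\begin{proof}
Write $K_b=L(\exists X.\varphi_b)$ as in Theorem~\ref{th:main}. In that
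construction both delimiters always have colour $0$. The idea is to
replace each colour by an expression that computes it.

Add to the letters of Example~\ref{ex:bool} two brackets
$\langle,\rangle$, and letters $a^-,a^+$ for each $a\in\Sigma$. A
\emph{gate} is $\zero$, $\one$, or a string
\[
\langle\,a_1^-F_1a_1^+\ \dots\ a_n^-F_na_n^+\,\rangle ,
\]
where the \emph{skeleton} $a_1\dots a_n$ is compatible with $M$ and each
\emph{argument} $F_i$ is a $\sqcap$-comb of $\sqcup$-combs of gates.
Extend the matrix of Example~\ref{ex:bool} as follows:
\begin{itemize}
\item $\langle\;\doteq\;\rangle$, \ $a^-\doteq a^+$, \
$a^-\lessdot\lp$, \ and $\rp\gtrdot a^+$;
\item $a^+$ is related to $b^-$ as $a$ is to $b$; moreover
$\langle\;\lessdot a^-$ if $\#\lessdot a$, and $a^+\gtrdot\;\rangle$ if
$a\gtrdot\#$;
\item each of $\lp,\sqcap,\sqcup,\#$ is in relation $\lessdot$ with
$\langle$, and $\rangle$ is in relation $\gtrdot$ with each of
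$\rp,\sqcap,\sqcup,\#$.
\end{itemize}
On a gate, the parser imitates its behaviour on the skeleton, with
$\langle$ and $\rangle$ as delimiters. So $i\avv i'$ holds in the
skeleton iff $\avv$ links $a_i^+$ to $a_{i'}^-$. Being a gate is a FO
property of compatible strings, since it only prescribes the letters of
each block and the kinds of blocks immediately below it. The brackets of
a gate are linked by $\avv$, and its skeleton is given by the letters
$a^+$ that lie in no smaller gate. Thus FO formulae can be relativized
to the skeleton of any subgate.

Constants have their usual values, and a comb is evaluated as usual when
all its operands have values. A non-constant gate has value $b$ if all
its arguments have values and its skeleton, coloured by these values,
satisfies $\varphi_b$. In that case the skeleton is in $K_b$, so there
is at most one such $b$. Let $L$ be the set of gates of value $1$.

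Represent subgates by their first positions. Call a set $Y$ of subgates
\emph{consistent} if it contains every $\one$ and no $\zero$, and the
following holds for each non-constant subgate $G$. When its arguments
are evaluated by taking exactly the gates in $Y$ as true, its coloured
skeleton satisfies $\varphi_1$ if $G\in Y$, and $\varphi_0$ otherwise.
Consistency is a FO property of $Y$, because an argument is true iff
each of its $\sqcup$-combs has an operand in $Y$. By induction on
nesting, a gate has a value iff it admits a consistent $Y$, and $Y$ is
then the set of its subgates of value $1$. So $L$ is MSO-definable, and
it is a FL by Theorem~\ref{th:known}.

Suppose that a FO sentence $\psi$ is true on $K_1$ and false on $K_0$.
Let $Y_\psi$ consist of the constants $\one$ and of the subgates whose
skeletons satisfy $\psi$. This set is FO-definable, and it equals the
consistent set whenever one exists. Therefore $L$ is defined by the FO
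sentence ``the string is a gate, $Y_\psi$ is consistent, and $Y_\psi$
contains the whole string''.

Suppose instead that there is no such $\psi$, and fix $m$. There are
finitely many sentences of depth $m$ up to equivalence, so some
$s_0\in K_0$ and $s_1\in K_1$ are equivalent at depth $m$. We construct,
for every $j$, gates $G_0$ and $G_1$ of values $0$ and $1$ such that
$G_0\preceq_jG_1$ and $G_1\preceq_jG_0$. For $j=0$ take the constants.
Given such a pair, Lemma~\ref{lem:comb} with $t=G_0$ and $t'=G_1$ yields
$\sqcup$-combs $A\preceq_{j+1}B$ of values $0$ and $1$. A second
application, with $t=B$ and $t'=A$, yields $\sqcap$-combs
$F^1\preceq_{j+2}F^0$ of values $1$ and $0$. So $F^0$ and $F^1$ are
related by $\preceq_{j+1}$ in both directions.

Let the new $G_b$ have skeleton $s_b$, with arguments $F^0$ or $F^1$
according to a colouring of $s_b$ that satisfies $\varphi_b$. It has
value $b$. Duplicator treats a move in $a_i^-F_ia_i^+$ as a move at
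position $i$ of the skeleton, and follows her winning strategy for $s_0$
and $s_1$. She matches the signs $\pm$. In matched arguments she copies
Spoiler's move if they are equal, and otherwise uses her strategy for
$F^0$ and $F^1$. This shows that the new gates are related by
$\preceq_{j+1}$ in both directions. Taking $j=m+1$, no sentence of depth
$m$ defines $L$. As $m$ is arbitrary, $L$ is not FO-definable.

For the last claim, disjointness of FL over one OP alphabet is
decidable, and languages that intersect are not separable. Conversely, a
FL is FO-definable iff it is FO-separable from its complement among the
compatible strings, which is again a FL.
\qed
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

The logic characterization of FL needs only one set variable and two
universally quantified first-order variables, for every precedence
matrix. Neither number can be lowered, and the worst-case quantifier
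depth for $k$ set variables and $N$ states is $\Theta(1+(\log N)/k)$.
The same numbers of variables suffice on infinite strings.

These bounds concern the family as a whole. For an individual language,
we have not determined whether one can decide if the set quantifier is
needed. Theorem~\ref{th:nc} shows that the non-counting property does
not answer this question. Its algebraic form for acyclic matrices,
aperiodicity of the monoid of tree contexts~\cite{Pra26}, therefore does
not answer it either. By Theorem~\ref{th:sep}, any decision procedure
would also solve first-order separation. Conversely, an undecidability
proof for separation would be enough to show that definability is
undecidable.

\end{document}
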